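\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{amsthm,amsfonts}
\usepackage[centertags]{amsmath}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\s}{{\bf s}}
\newcommand{\ang}[1]{^{\langle #1 \rangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The quadratic and higher-degree complexity of random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $k \ge 2$, the shortest feedback shift register with feedback of total degree at most $k$ that generates a random sequence of length $n$ over a finite field has length $(k!\,n)^{1/k}+O(1)$, both in the mean and almost everywhere. We also count the sequences for which this length exceeds $n/2$. For binary sequences and $k=2$, this proves two conjectures of Youssef and Gong.
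\end{abstract}

\maketitle

\section{Introduction} \label{sein}

A sequence intended for a stream cipher or for a simulation should not be the output of a short feedback shift register. The length of the shortest such register can serve as a test for randomness once its value for a random sequence is known. For linear feedback this value is well understood. Rueppel~\cite{Ru} showed that the \emph{linear complexity} of a random binary sequence of length $n$ has mean $n/2+O(1)$ and bounded variance. Niederreiter~\cite{Ni} proved that over any finite field it is $n/2+O(\log n)$ almost everywhere. If arbitrary feedback functions are allowed, one obtains the \emph{maximum-order complexity} of Jansen~\cite{Ja}, whose mean is of order $\log n$.

Between these extremes lies the complexity $L^{(k)}$, for which the feedback function is a polynomial of total degree at most $k$. For binary sequences and $k=2$ it is the \emph{quadratic span} studied by Chan and Games~\cite{CG} and by Rizomiliotis, Kolokotronis, and Kalouptsidis~\cite{RKK}. For general $k$, Niederreiter and Xing~\cite{NX} proved lower bounds on $L^{(k)}$ for explicit sequences. Their probabilistic result concerns a different measure, in which the degree is bounded in each variable separately. In 2000, Youssef and Gong~\cite{YG} made two conjectures on the basis of computations. The first says that the number of binary sequences of length $n$ and quadratic span $\ell>n/2$ depends only on $n-\ell$. The second says that the expected quadratic span is approximately $\sqrt{2n}$. The survey~\cite[Section~4]{Li} lists both as open and reports that no theorem on the statistical behavior of the quadratic span of random sequences had been published.

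In this paper we prove both conjectures, over all finite fields and for all degrees $k \ge 2$. The main result, Theorem~\ref{thpr}, states that
\[
L^{(k)}(\s)=(k!\,n)^{1/k}+O(1)
\]
for all sequences $\s$ of length $n$ outside a set of superpolynomially small probability, with constants depending only on $k$. The lower bound follows by counting. For the upper bound we must solve a nearly square system of about $n$ linear equations whose roughly $n^2$ coefficients are all determined by $n$ random symbols. We compare the systems for registers of neighboring lengths to show that few equations are redundant. We then show that one likely dependence would force many.

Section~\ref{sede} contains the definitions. The two steps just described are carried out in Sections~\ref{sere} and~\ref{seli}. In Section~\ref{sepr} we derive the probabilistic results on $L^{(k)}$, and in Section~\ref{sela} we count the sequences with $L^{(k)}(\s)>n/2$.

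\section{Definitions} \label{sede}

Let $\F_q$ be the finite field of order $q$, let $\N=\{1,2,\ldots\}$, and let $k \in \N$. The degree of a polynomial always means its total degree.

\begin{definition} \label{deco}
Let $\s=(s_i)_{i=1}^n$ be a sequence over $\F_q$. We put $L^{(k)}(\s)=0$ if all terms of $\s$ vanish. Otherwise, $L^{(k)}(\s)$ is the least $m \in \N$ such that some $f \in \F_q[x_1,\ldots,x_m]$ of degree at most $k$ satisfies
\begin{equation} \label{eqre}
s_{i+m}=f(s_i,\ldots,s_{i+m-1}) \qquad \mbox{for } 1 \le i \le n-m.
\end{equation}
For an infinite sequence $S=(s_i)_{i=1}^{\infty}$ we write $L_n^{(k)}(S)=L^{(k)}((s_i)_{i=1}^n)$.
\end{definition}

\begin{remark} \label{rede}
This is the measure of \cite[Remark~3]{NX}. For $q=k=2$ it is the quadratic span, or quadratic complexity, as in \cite[Definition~3]{Li}. A recursion of length $m$ gives one of every larger length. Thus, for $m \in \N$ we have $L^{(k)}(\s) \le m$ if and only if~\eqref{eqre} has a solution $f$.
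\end{remark}

A polynomial over $\F_q$ is \emph{reduced} if its degree in each variable is less than $q$. Every polynomial agrees, as a function, with a unique reduced polynomial, and reduction does not increase the degree. Let $\cP_j$ be the space of reduced polynomials in $x_1,\ldots,x_j$ of degree at most $k$, so that $\F_q=\cP_0 \subset \cP_1 \subset \cdots$. Put $D_j=\dim \cP_j$ and $d_j=D_j-D_{j-1}$. The number of monomials of degree at most $h$ in $j$ variables is $\binom{j+h}{h} \le (j+1)^h$. Hence
\begin{equation} \label{eqdi}
\binom{j}{k} \le D_j \le \binom{j+k}{k}, \qquad 1 \le d_j \le (j+1)^{k-1}.
\end{equation}

\begin{definition} \label{dewi}
The $i$th \emph{window} of length $j$ of a sequence is $(s_i,\ldots,s_{i+j-1})$. For $f \in \cP_j$ we write $f[i]=f(s_i,\ldots,s_{i+j-1})$. We denote by $\Phi_{m,N}$ the linear map
\[
\cP_m \to \F_q^N, \qquad f \mapsto (f[1],\ldots,f[N]).
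\]
\end{definition}

In Sections~\ref{sere} to~\ref{sepr} we assume that $k \ge 2$ and that the $s_i$, $i \in \Z$, are independent and uniformly distributed on $\F_q$. Unless stated otherwise, all constants depend only on $k$. This includes those implicit in the $O$-notation and in the word ``large''. In particular, they do not depend on $q$.

\section{A bound on the number of redundant windows} \label{sere}

We use the \emph{footprint bound} (see~\cite{GH}). For any monomial order, the number of common zeros in $\F_q^n$ of a family of nonzero reduced polynomials in $n$ variables is at most the number of reduced monomials that are divisible by none of the leading monomials of the family. We always take the lexicographic order in which variables of larger index are larger.

\begin{lemma} \label{lefo}
There is a constant $0<\gamma<1$ with the following properties.

{\rm (i)} If $g \in \cP_j$ is nonzero and $B \subset \Z$ is finite, then the probability that $g[i]=0$ for all $i \in B$ is at most $q^{-\gamma |B|}$.

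{\rm (ii)} If $1 \le h \le k$ and $G \subseteq \cP_r$ is a linear space of polynomials of degree at most $h$, then a uniformly random point of $\F_q^r$ is a common zero of $G$ with probability at most $q^{-\gamma \dim G/(r+1)^{h-1}}$.
\end{lemma}

\begin{proof}
A reduced monomial $\prod_v x_v^{u_v}$ of degree at most $k$ divides a proportion $\prod_v (1-u_v/q) \ge \max\{2^{-k},1-k/q\}$ of all reduced monomials. We have $\min\{1-2^{-k},k/q\} \le q^{-\gamma_0}$ for some constant $0<\gamma_0<1$, as one sees by treating $q<k^2$ and $q \ge k^2$ separately. By the footprint bound, $t$ nonzero reduced polynomials of degree at most $k$ whose leading monomials involve pairwise disjoint sets of variables therefore vanish simultaneously with probability at most $q^{-\gamma_0 t}$.

In (i), regard the $g[i]$ as polynomials in the terms of the sequence. Their leading monomials are translates of each other, and each shares a variable with fewer than $k^2$ of the others. So we can choose $t \ge |B|/k^2$ of them with pairwise disjoint sets of variables.

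In (ii), we can assume that $G$ contains no nonzero constant. The nonzero elements of $G$ have $\dim G$ distinct leading monomials. Choose a maximal family of these with pairwise disjoint sets of variables, and let $t$ be its size. Every leading monomial is divisible by one of the at most $kt$ variables occurring in the family, so $\dim G \le kt(r+1)^{h-1}$. Both claims follow with $\gamma=\gamma_0/k^2$.
\end{proof}

For the rest of this section and in the next one, $m$ is a large integer,
\[
d=(m+1)^{k-1},
\]
and $r$ is the largest integer with $2(r+1)^k \le d$. Then $r$ has order of magnitude $m^{1-1/k}$, and we have $r^k \ge d/4$ and $3r \le m$.

We extend $s_1,s_2,\ldots$ to the left by $r$ indeterminates $y_1,\ldots,y_r$. For $f \in \cP_m$ and $1 \le a \le r$ put
\[
f\ang{a}=f(y_a,\ldots,y_1,s_1,\ldots,s_{m-a}) \in \F_q[y_1,\ldots,y_r].
\]
This is a reduced polynomial of degree at most $k$, and its value at $(s_0,s_{-1},\ldots,s_{1-r})$ is $f[1-a]$. For $0 \le j \le m$ and $N \ge 0$ we define
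\[
K_j(N)=\{f \in \cP_j : f\ang{a}=0 \mbox{ for } 1 \le a \le r \mbox{ and } f[i]=0 \mbox{ for } 1 \le i \le N\}.
\]
The space $K_j(N)$ is determined by $s_1,\ldots,s_{N+j-1}$, and $K_{j-1}(N)=K_j(N) \cap \cP_{j-1}$. Let $\sigma$ be the shift $x_v \mapsto x_{v+1}$. For $f \in \cP_{j-1}$ we have $(\sigma f)[i]=f[i+1]$, $(\sigma f)\ang{1}=f[1]$, and $(\sigma f)\ang{a}=f\ang{a-1}$ for $a \ge 2$. Therefore
\begin{equation} \label{eqsh}
\sigma K_{j-1}(N+1) \subseteq K_j(N).
\end{equation}

Let $\phi_j$ be the codimension of $K_j(0)$ in $\cP_j$. A polynomial $f \in \cP_m$ lies in $K_m(0)$ if it contains no monomial of degree $k$ in $x_1,\ldots,x_r$ and no $f\ang{a}$ contains a monomial of degree less than $k$. These are at most $(r+1)^k+r(r+1)^{k-1} \le d$ linear conditions. Hence
\begin{equation} \label{eqph}
0 \le \phi_0 \le \phi_1 \le \cdots \le \phi_m \le d.
\end{equation}

We call the $i$th window of length $j$, where $i \in \N$, \emph{redundant} if $K_j(i)=K_j(i-1)$. Let $B_j$ be the set of these indices $i$, and put $\kappa_j(N)=|B_j \cap [1,N]|$, which is $0$ for $N \le 0$. Every other window lowers the dimension by one, so
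\begin{equation} \label{eqka}
\dim K_j(N)=D_j-\phi_j-N+\kappa_j(N) \qquad \mbox{for } N \ge 0.
\end{equation}
With $\Delta_j(N)=\dim K_j(N)-\dim K_{j-1}(N)$ this gives
\begin{equation} \label{eqde}
\kappa_{j-1}(N)-\kappa_j(N)=d_j-\Delta_j(N)-(\phi_j-\phi_{j-1}).
\end{equation}
For $1 \le j \le m$ we also have
\begin{equation} \label{eqru}
i \in B_j \quad \Longrightarrow \quad i \in B_{j-1} \mbox{ and } i+1 \in B_{j-1}.
\end{equation}
The first conclusion follows by intersecting with $\cP_{j-1}$. For the second, let $f \in K_{j-1}(i)$. Then $\sigma f \in K_j(i-1)=K_j(i)$ by~\eqref{eqsh}, and so $f[i+1]=0$. The nested structure behind~\eqref{eqsh} and~\eqref{eqru} was used for $q=k=2$ in the algorithm of~\cite{RKK}.

\begin{lemma} \label{lepo}
If $1 \le j \le m$ and $0 \le N<D_j-2d$, then $\Delta_j(N)>0$.
\end{lemma}

\begin{proof}
By \eqref{eqph}, \eqref{eqka}, and $j \le d$, there is a nonzero $f \in K_j(N+j)$. It is not constant, since $f[1]=0$. Let $x_v$ be the last variable occurring in $f$. Then $f \in K_v(N+j)$, and~\eqref{eqsh} yields $\sigma^{j-v}f \in K_j(N+v) \subseteq K_j(N)$. This polynomial does not lie in $\cP_{j-1}$.
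\end{proof}

The next lemma shows that redundant windows make $\Delta_j$ small. By~\eqref{eqde}, they then produce further redundant windows of length $j-1$.

\begin{lemma} \label{leon}
There is a constant $0<\alpha<1$ such that for every $1 \le j \le m$ and every fixed nonempty finite set $B \subset \N$, the following statement holds with probability at least $1-3q^{-\alpha |B|}$:
\[
\mbox{if } B \subseteq B_j, \mbox{ then } \Delta_j(N) \le \max\{0,\,d_j-\alpha |B|\} \mbox{ for all } N \ge \max B.
\]
\end{lemma}

\begin{proof}
Put $b=|B|$. Choose $0<\eta \le 1/2$ with $H_2(\eta) \le \gamma/4$, where $H_2$ is the binary entropy function, and put $\alpha=\min\{\gamma\eta,\gamma/8\}$.

Call $i \in \N$ \emph{forced} if $f(s_i,\ldots,s_{i+j-2},x_j)$ is the zero polynomial in $x_j$ for all $f \in K_j(i-1)$. The terms $s_1,\ldots,s_{i+j-2}$ determine which of the indices $1,\ldots,i$ are forced and which of the indices $1,\ldots,i-1$ belong to $B_j$. Given these terms, if $i$ is not forced, then $i \in B_j$ requires $s_{i+j-1}$ to be a root of a certain nonzero reduced polynomial of degree at most $k$. By Lemma~\ref{lefo}(i), this has conditional probability at most $q^{-\gamma}$. Let $u$ be the number of elements of $B$ that are not forced. Conditioning successively at the elements of $B$, we see that the random variable which equals $q^{\gamma u}$ if $B \subseteq B_j$, and $0$ otherwise, has expectation at most $1$. Hence
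\begin{equation} \label{eqma}
\Pr(B \subseteq B_j \mbox{ and } u>\eta b) \le q^{-\gamma \eta b} \le q^{-\alpha b}.
\end{equation}

Let $Q$ be the $d_j$-dimensional span of the monomials in $\cP_j$ that are divisible by $x_j$. Fix a subspace $G \subseteq Q$ of dimension $\min\{d_j,\lceil \alpha b \rceil\}$, chosen without reference to the sequence. The projection $\pi f=f-f(x_1,\ldots,x_{j-1},0)$ maps $K_j(N)$ onto a subspace of $Q$ of dimension $\Delta_j(N)$.

Suppose that $u \le \eta b$ and that $\Delta_j(N)>\max\{0,d_j-\alpha b\}$ for some $N \ge \max B$. Then $\Delta_j(N)+\dim G>d_j$, so there is an $f \in K_j(N)$ for which $g=\pi f$ is a nonzero element of $G$. For every forced $i \in B$ we have $f \in K_j(i-1)$, and therefore $g[i]=0$. Thus $g[i]=0$ for all $i$ in a subset of $B$ that omits at most $\eta b$ elements. There are at most $2^{H_2(\eta)b} \le q^{\gamma b/4}$ such subsets, each of size at least $b/2$, and there are at most $2q^{\alpha b}$ choices of $g$ up to scalar multiples. By Lemma~\ref{lefo}(i), our supposition has probability at most
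\[
2q^{\alpha b+\gamma b/4-\gamma b/2} \le 2q^{-\alpha b}.
\]
Together with~\eqref{eqma}, this proves the lemma.
\end{proof}

The set $B_j$ is random, and there are too many sets $B$ to apply Lemma~\ref{leon} to all of them at once. We use~\eqref{eqru} to pass to unions of long intervals, of which there are few.

\begin{lemma} \label{lefe}
For every $\varepsilon>0$ there is an integer $C_0=C_0(k,\varepsilon) \ge 1$ such that for large $m$ we have
\[
\Pr\big(\kappa_m(D_m-C_0d)>\varepsilon d\big) \le q^{-\alpha \sqrt{d}/4}.
\]
\end{lemma}

\begin{proof}
Put $A=(2+1/\alpha)/\alpha$. Choose an integer $\rho_0 \ge A$ such that $(42\rho^2)^{1/\rho} \le 2^{\alpha/2}$ for all $\rho \ge \rho_0$. A \emph{$\rho$-block} is a set $\{t\rho+1,\ldots,(t+1)\rho\}$ with an integer $t \ge 0$. Call $B \subseteq \{1,\ldots,D_m\}$ \emph{admissible} if, for some integer $\rho \ge \rho_0$, it is a union of $\rho$-blocks with
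\[
|B| \ge d/\rho \qquad \mbox{and} \qquad \max B-\min B<14\rho d.
\]
Then $|B| \ge \max\{\rho,d/\rho\} \ge \sqrt{d}$. For given $\rho$ and $|B|=b$, the number of these sets is at most
\[
D_m \binom{14d}{b/\rho} \le D_m \Big(\frac{42\rho d}{b}\Big)^{b/\rho} \le D_m (42\rho^2)^{b/\rho} \le D_m q^{\alpha b/2}.
\]
Summing over $j$, $\rho$, and $b$, we find that the statement in Lemma~\ref{leon} holds for all $j$ and all admissible $B$, except with probability at most $3mD_m^3q^{-\alpha\sqrt{d}/2} \le q^{-\alpha \sqrt{d}/4}$. Assume from now on that it does. The rest of the argument is deterministic.

Let $1 \le j \le m$ and $N<D_j-2d$, and let $B \subseteq B_j \cap [1,N]$ be admissible. Lemma~\ref{lepo} gives $0<\Delta_j(N) \le d_j-\alpha |B|$. By \eqref{eqdi} and~\eqref{eqde} it follows that
\begin{equation} \label{eqgr}
\alpha |B|<d \qquad \mbox{and} \qquad \kappa_{j-1}(N)-\kappa_j(N) \ge \alpha |B|-(\phi_j-\phi_{j-1}).
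\end{equation}
We claim that for every integer $\rho \ge \rho_0$,
\begin{equation} \label{eqcl}
\kappa_j(D_j-10\rho d) \le 2Ad/\rho \qquad \mbox{for } 0 \le j \le m.
\end{equation}
The lemma then follows with $C_0=10\rho$ for any $\rho \ge \max\{\rho_0,2A/\varepsilon\}$. The claim is trivial if $10\rho d \ge D_m$, so it suffices to deduce it for $\rho$ from its validity for $2\rho$.

Fix $j$ and put $N=D_j-10\rho d$ and $N'=D_j-23\rho d$. We can assume that $N \ge 1$, and then $D_j \le 1+jd$ shows that $j \ge 10\rho$. Since $D_{j-t} \ge D_j-td$, we have
\begin{equation} \label{eqhe}
N+4\rho<D_{j'}-2d \qquad \mbox{for } j-5\rho \le j' \le j.
\end{equation}
For $j-3\rho \le j' \le j$ we have $N' \le D_{j'}-20\rho d$, so the claim for $2\rho$ yields
\begin{equation} \label{eqol}
\kappa_{j'}(N') \le Ad/\rho \qquad \mbox{for } j-3\rho \le j' \le j.
\end{equation}

We use the following construction twice. Let $2\rho \le j' \le j$, and let $X \subseteq B_{j'} \cap (N',N+2\rho]$ with $|X| \ge d/\rho$. Let $X^+$ be the union of the $\rho$-blocks that immediately follow a $\rho$-block meeting $X$. Then $|X^+| \ge |X|$, and~\eqref{eqru} shows that
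\[
X^+ \subseteq B_{j'-2\rho} \cap (N',\max X+2\rho].
\]
Since $N+4\rho \le D_m$ and $N+4\rho-N' \le 14\rho d$, the set $X^+$ is admissible.

Now suppose that $\kappa_j(N)>2Ad/\rho$. By~\eqref{eqol}, the set $X=B_j \cap (N',N]$ has more than $Ad/\rho$ elements. The admissible set $X^+$ is contained in $B_{j'} \cap [1,N+2\rho]$ for every $j' \le j-2\rho$. In view of~\eqref{eqhe}, we can apply the second inequality in~\eqref{eqgr} with $(j',N+2\rho)$ in place of $(j,N)$. Summing over $j-3\rho<j' \le j-2\rho$ and using~\eqref{eqph}, we get
\[
\kappa_{j-3\rho}(N+2\rho) \ge \alpha Ad-d.
\]
By~\eqref{eqol} and $\rho \ge A$, the set $Y=B_{j-3\rho} \cap (N',N+2\rho]$ therefore has at least $(\alpha A-2)d=d/\alpha$ elements. Then $Y^+$ is an admissible subset of $B_{j-5\rho} \cap [1,N+4\rho]$ with $\alpha |Y^+| \ge d$. By~\eqref{eqhe}, this contradicts the first inequality in~\eqref{eqgr}. Thus~\eqref{eqcl} holds.
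\end{proof}

\section{Linear independence of windows} \label{seli}

Lemma~\ref{lefe} still permits $\varepsilon d$ redundant windows, whereas a single dependence can make~\eqref{eqre} unsolvable. The indeterminates $y_1,\ldots,y_r$ were introduced to close this gap. The next lemma says that if a dependence occurs for many of their values, then a number of dependences of order $r^k$, and hence of order $d$, must be present. This is where the assumption $k \ge 2$ is essential.

\begin{lemma} \label{leam}
There are constants $\varepsilon_0,\beta>0$ such that the following holds for large $m$. Fix $s_1,\ldots,s_{m-1}$ such that the vectors
\[
{\bf v}_a=(s_{r+1-a},\ldots,s_{m-a}) \in \F_q^{m-r}, \qquad 1 \le a \le r,
\]
are linearly independent, and fix a subspace $M \subseteq \cP_m$ of codimension at most $\varepsilon_0 r^k$. Call ${\bf w} \in \F_q^r$ a witness for ${\bf y} \in \F_q^r$ if $w_r \ne 0$ and
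\[
\sum_{a=1}^r w_a f\ang{a}({\bf y})=0 \qquad \mbox{for all } f \in M.
\]
Then a uniformly random ${\bf y}$ has a witness with probability at most $q^{-\beta r}$.
\end{lemma}

\begin{proof}
We require $\varepsilon_0 \le 1/(4\,k!)$ and impose one more condition on $\varepsilon_0$ at the end.

First fix ${\bf w}$ with $w_r \ne 0$. Let $f$ be a product of $k$ distinct variables among $x_1,\ldots,x_r$. Then $f\ang{r}$ is a monomial, and for $a<r$ the polynomial $f\ang{a}$ involves only variables smaller than the largest variable of $f\ang{r}$. So $f\ang{r}$ is the leading monomial of $\sum_a w_af\ang{a}$, and different $f$ give different leading monomials. Hence the linear map $f \mapsto \sum_a w_af\ang{a}$ has rank at least $\binom{r}{k}$ on $\cP_m$, and rank at least $\binom{r}{k}-\varepsilon_0r^k \ge \frac12 \binom{r}{k}$ on $M$. Lemma~\ref{lefo}(ii) with $h=k$ gives
\begin{equation} \label{eqfw}
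\Pr({\bf w} \mbox{ is a witness for } {\bf y}) \le q^{-\beta_1r}, \qquad \beta_1=\gamma/(4\,k!).
\end{equation}
This is too weak for a sum over all ${\bf w}$. We show next that only few ${\bf w}$ need to be considered.

Let $R_a$ be the space of reduced polynomials in $y_1,\ldots,y_a$ of degree at most $k-1$, and put $\Theta f=(f\ang{1},\ldots,f\ang{r})$. By hypothesis, there are linear forms $\ell_1,\ldots,\ell_r$ in $x_{r+1},\ldots,x_m$ with $\ell_a({\bf v}_a)=1$ and $\ell_a({\bf v}_b)=0$ for $b \ne a$. For $g \in R_a$, the polynomial $f=\ell_a \cdot g(x_a,\ldots,x_1) \in \cP_m$ satisfies $f\ang{a}=g$ and $f\ang{b}=0$ for $b \ne a$. Thus $\Theta(\cP_m)$ contains $R=R_1 \times \cdots \times R_r$, and so $E=\Theta(M) \cap R$ has codimension at most $\varepsilon_0r^k$ in $R$.

Let $E_a$ consist of the elements of $E$ whose first $a-1$ components vanish, and let $G_a \subseteq R_a$ be the space of $a$th components of the elements of $E_a$. Then $\sum_a \dim G_a=\dim E$, and therefore
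\[
\sum_{a=1}^r (\dim R_a-\dim G_a) \le \varepsilon_0r^k.
\]
Put $a_0=\lceil \beta_1r/2 \rceil$. There is a constant $\beta_2>0$ such that $\tau=\beta_2r^{k-1}$ satisfies $\dim R_a \ge \binom{a_0}{k-1} \ge 4\tau$ for all $a>a_0$. Let $p$ be the number of indices $a$ with $a_0<a \le r$ and $\dim G_a<2\tau$. Then
\begin{equation} \label{eqpp}
p \le \varepsilon_0r/(2\beta_2).
\end{equation}

For a \emph{tail} $(w_a,\ldots,w_r)$ with $a_0<a \le r$ we define the linear space
\[
W(w_a,\ldots,w_r)=\{w_ag_a+\cdots+w_rg_r : (g_1,\ldots,g_r) \in E_a\} \subseteq R_r.
\]
If ${\bf w}$ is a witness for ${\bf y}$, then every polynomial in $W(w_a,\ldots,w_r)$ vanishes at ${\bf y}$. Call the tail \emph{light} if this space has dimension less than $\tau$, and regard the empty tail as light. Since $E_{a+1} \subseteq E_a$, deleting the first entry of a light tail leaves a light tail. For $w_a \ne w_a'$ we have
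\[
G_a \subseteq W(w_a,w_{a+1},\ldots,w_r)+W(w_a',w_{a+1},\ldots,w_r).
\]
So if $\dim G_a \ge 2\tau$, then each $(w_{a+1},\ldots,w_r)$ has at most one light extension $(w_a,\ldots,w_r)$. It follows that there are at most $q^p$ light tails of any given length.

Now we distinguish two kinds of witnesses. There are at most $q^{p+a_0}$ vectors ${\bf w}$ for which $(w_{a_0+1},\ldots,w_r)$ is light, and to these we apply~\eqref{eqfw}. Every other ${\bf w}$ has a shortest tail that is not light. Such a tail extends a light tail by one entry, so there are at most $rq^{p+1}$ possibilities for it. For each of them, Lemma~\ref{lefo}(ii) with $h=k-1$ shows that ${\bf y}$ is a common zero of the corresponding space $W$ with probability at most $q^{-\gamma\tau/(r+1)^{k-2}} \le q^{-\beta_3r}$, where $\beta_3=\gamma\beta_2/2$. Altogether, a witness exists with probability at most
\[
q^{p+a_0-\beta_1r}+rq^{p+1-\beta_3r}.
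\]
By~\eqref{eqpp}, we can choose $\varepsilon_0$ so small that $p \le \min\{\beta_1,\beta_3\}r/4$. The lemma follows with $\beta=\min\{\beta_1,\beta_3\}/5$.
\end{proof}

\begin{theorem} \label{thli}
For every $k \ge 2$ there are constants $C_1,c_1>0$ such that for all $q$ and all large $m$, the following holds with probability at least $1-q^{-c_1m^{1-1/k}}$:

{\rm (i)} $\Phi_{m,N}$ is surjective for all $N \le D_m-C_1m^{k-1}$;

{\rm (ii)} $\Phi_{m,N}$ is injective for all $N \ge D_m+C_1m^{k-1}$.
\end{theorem}

\begin{proof}
Take $C_0$ from Lemma~\ref{lefe} with $\varepsilon=\varepsilon_0/4$, and put $N=D_m-C_0d$. Since $d=O(m^{k-1})$, it suffices to prove (i) for this $N$.

If $\Phi_{m,N}$ is not surjective, then the functionals $f \mapsto f[i]$, $1 \le i \le N$, on $\cP_m$ satisfy a nontrivial linear relation. There are at most $N$ possibilities for the first index occurring in it, and the distribution of the sequence is invariant under translations. So $\Phi_{m,N}$ fails to be surjective with probability at most $N\Pr(\mathcal{E})$, where $\mathcal{E}$ is the event that there are $z_{1-r},\ldots,z_N \in \F_q$ with $z_{1-r} \ne 0$ and
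\begin{equation} \label{eqrl}
\sum_{i=1-r}^N z_if[i]=0 \qquad \mbox{for all } f \in \cP_m.
\end{equation}

Put $K=\ker \Phi_{m,N}$ and $M=K+K_m(0)$. We have $K \cap K_m(0)=K_m(N)$, and so~\eqref{eqka} yields
\[
\dim M=\dim K+\dim K_m(0)-\dim K_m(N) \ge (D_m-N)+(N-\kappa_m(N)).
\]
By Lemma~\ref{lefe}, the codimension of $M$ in $\cP_m$ is therefore at most $\varepsilon_0d/4 \le \varepsilon_0r^k$, except with probability at most $q^{-\alpha\sqrt{d}/4}$. Each fixed nontrivial linear combination of ${\bf v}_1,\ldots,{\bf v}_r$ is uniformly distributed on $\F_q^{m-r}$, because each of its coordinates involves a term of the sequence that does not occur in the preceding coordinates. Hence these vectors are linearly dependent with probability at most $q^{2r-m}$.

The space $M$ and the vectors ${\bf v}_a$ depend only on $s_1,s_2,\ldots$, so they are independent of ${\bf y}=(s_0,s_{-1},\ldots,s_{1-r})$. If~\eqref{eqrl} holds and $w_a=z_{1-a}$, then $\sum_a w_af\ang{a}({\bf y})=0$ for all $f \in K$. The same is trivially true for $f \in K_m(0)$, and so ${\bf w}$ is a witness for ${\bf y}$. Lemma~\ref{leam} now gives
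\[
\Pr(\mathcal{E}) \le q^{-\alpha\sqrt{d}/4}+q^{2r-m}+q^{-\beta r}.
\]
Each of $\sqrt{d}$, $m-2r$, and $r$ is at least a constant multiple of $m^{1-1/k}$, while $N \le (m+1)^k$. This proves (i).

If $\Phi_{m,N}$ is surjective, then $\dim K=C_0d$. The space $K$ is independent of the windows with indices $i \ge N+m$. Take the first $t=\lceil (C_0+1)d/\gamma \rceil$ of these windows. By Lemma~\ref{lefo}(i), the conditional probability that some nonzero $f \in K$ vanishes on all of them is at most $q^{C_0d-\gamma t} \le q^{-d}$. This proves (ii), after adjusting the constants.
\end{proof}

For $N$ \emph{independent} random points of $\F_2^m$ in place of the windows, Abbe, Shpilka, and Wigderson~\cite{ASW} proved surjectivity with high probability for $N \le D_m-O(m^{k-1}\log m)$, and Luh~\cite{Lu} showed that $D_m-N \to \infty$ suffices. Their arguments rely on the independence of the points and thus on $Nm$ random symbols. In Theorem~\ref{thli} there are only $N+m-1$ random symbols.

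\section{Probabilistic results} \label{sepr}

We can now determine the complexity of a random sequence up to an additive constant.

\begin{theorem} \label{thpr}
For every $k \ge 2$ there are constants $C,c>0$ such that for all $q$ and all large $n$, a uniformly random sequence $\s$ of length $n$ over $\F_q$ satisfies
\[
\Pr\Big(\big|L^{(k)}(\s)-(k!\,n)^{1/k}\big|>C\Big) \le q^{-cn^{(k-1)/k^2}}.
\]
\end{theorem}

\begin{proof}
Put $x=(k!\,n)^{1/k}$. Choose an integer $t \ge k+2C_1(k-1)!$ and let $m=\lceil x \rceil+t$. For large $n$, we get from~\eqref{eqdi} that
\[
D_m \ge \frac{(x+t-k)^k}{k!} \ge n+\frac{(t-k)x^{k-1}}{(k-1)!} \ge n+C_1m^{k-1}.
\]
By Theorem~\ref{thli}(i), the map $\Phi_{m,n}$ is surjective except with probability at most $q^{-c_1m^{1-1/k}}$. When it is surjective, the system~\eqref{eqre} has a solution, and so $L^{(k)}(\s) \le m$.

For the lower bound we count as in the proof of \cite[Theorem~5]{NX}. Let $m'=\lfloor x \rfloor-k-3(k-1)!$. For large $n$, we get from~\eqref{eqdi} that
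\[
D_{m'}+m' \le n-3x^{k-1}+O(x^{k-2})+x \le n-x^{k-1}.
\]
A sequence with $L^{(k)}(\s) \le m'$ is determined by its first $m'$ terms and an element of $\cP_{m'}$. Hence $\Pr(L^{(k)}(\s) \le m') \le q^{D_{m'}+m'-n} \le q^{-x^{k-1}}$. Adding the two probabilities completes the proof.
\end{proof}

\begin{corollary} \label{coex}
For $k \ge 2$, the complexity $L^{(k)}(\s)$ of a uniformly random sequence $\s$ of length $n$ over $\F_q$ has mean $(k!\,n)^{1/k}+O(1)$ and variance $O(1)$. In particular, the expected quadratic span of a binary sequence of length $n$ is $\sqrt{2n}+O(1)$.
\end{corollary}

\begin{proof}
Since $0 \le L^{(k)}(\s) \le n$, Theorem~\ref{thpr} shows that $(L^{(k)}(\s)-(k!\,n)^{1/k})^2$ has bounded expectation.
\end{proof}

This proves the conjecture of Youssef and Gong~\cite{YG} on the expected quadratic span (see \cite[Conjecture~2]{Li}). For infinite sequences, let $\mu_q^{\infty}$ be the product of the uniform probability measures on $\F_q$.

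\begin{corollary} \label{coae}
Let $k \ge 2$ and let $C$ be as in Theorem~\ref{thpr}. Then for $\mu_q^{\infty}$-almost every sequence $S$ over $\F_q$ we have
\[
\big|L_n^{(k)}(S)-(k!\,n)^{1/k}\big| \le C \qquad \mbox{for all sufficiently large } n.
\]
\end{corollary}

\begin{proof}
The bounds in Theorem~\ref{thpr} have a finite sum over $n$, so the Borel--Cantelli lemma applies.
\end{proof}

Corollary~\ref{coae} fails for linear feedback. By~\cite{Ni}, the linear complexity of almost every sequence deviates from $n/2$ by an amount of order $\log n$ for infinitely many $n$. The profile of a random sequence is thus more regular for nonlinear feedback than for linear feedback.

\begin{remark} \label{reva}
Theorem~\ref{thpr} and its corollaries remain true for two common restrictions on the feedback polynomial. The lower bound is unaffected. For the upper bound, let $\Phi_{m,n}$ be surjective. To obtain a nonsingular register, choose $g \in \cP_m$ with $g[i+1]=s_{i+m+1}-s_i$ for $1 \le i<n$ and use the feedback polynomial $x_1+\sigma g$. To obtain a feedback polynomial without constant term, choose $g,h \in \cP_m$ with $g[i]=s_{i+m+1}$ and $h[i]=i \cdot 1 \in \F_q$ for $1 \le i \le n$. The polynomial $\sigma h-h$ has no constant term and takes the value $1$ on the first $n-1$ windows, so $g+g(0,\ldots,0)(\sigma h-h-1)$ is suitable. In both cases the register has length $m+1$.
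\end{remark}

\begin{remark} \label{renx}
Since Theorem~\ref{thpr} is uniform in $q$, it also provides a benchmark for constructions over large fields. For fixed $k$ and at their full length $n$, the inversive sequences in \cite[Corollary~1]{NX} have $L^{(k)}$ of order $n$, and the Hermitian sequences in \cite[Theorem~4]{NX} have $L^{(k)}$ of order at least $n^{2/3}$. For $k \ge 2$ both are far above the typical order $n^{1/k}$. These sequences therefore have high complexity, and a two-sided test based on $L^{(k)}$ distinguishes them from random sequences.
\end{remark}

\begin{remark} \label{reop}
As $L^{(k)}(\s)$ is an integer, the error term $O(1)$ in Corollary~\ref{coae} cannot be replaced by $o(1)$. Our proof does not give the best value of $C$. We expect that for $k \ge 2$, almost everywhere and for all sufficiently large $n$, the complexity $L_n^{(k)}(S)$ differs by at most $1$ from the least $m$ with $D_m+m \ge n$.
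\end{remark}

\section{Sequences with complexity larger than $n/2$} \label{sela}

In this section $k \ge 1$ is arbitrary. A \emph{recurrence of order $\lambda$} means a homogeneous linear recurrence relation of order $\lambda$ whose first and last coefficients are nonzero. Its two-sided solutions over $\F_q$ are periodic, and each is determined by any $\lambda$ consecutive terms.

For a periodic sequence $T=(t_i)_{i \in \Z}$ over $\F_q$, let $V(T)$ be the space of all sequences
\[
(f(t_i,\ldots,t_{i+j-1}))_{i \in \Z} \qquad \mbox{with } j \in \N \mbox{ and } f \in \cP_j,
\]
and put $\lambda(T)=\dim V(T) \ge 1$. The shift is a bijection of the finite-dimensional space $V(T)$. By the Cayley--Hamilton theorem, all elements of $V(T)$, including $T$, satisfy a common recurrence of order $\lambda(T)$. Hence the number $a_{\lambda}$ of periodic sequences $T$ with $\lambda(T)=\lambda$ is finite. For $N \ge 0$ we put
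\[
Z(N)=(q-1)\sum_{\lambda=1}^{N-1} a_{\lambda}(N-\lambda)q^{N-\lambda-1}.
\]

\begin{theorem} \label{thla}
For $n \ge 2$ and $n/2<\ell \le n$, the number of sequences $\s$ of length $n$ over $\F_q$ with $L^{(k)}(\s)=\ell$ is $Z(n-\ell+1)-Z(n-\ell)$. In particular, for fixed $q$ and $k$ it depends only on $n-\ell$.
\end{theorem}

\begin{proof}
It suffices to show that for $m \ge \max\{1,N-1\}$, exactly $Z(N)$ sequences $\s$ of length $m+N$ satisfy $L^{(k)}(\s)>m$. Call $(T,u)$ a \emph{certificate} for $\s$ if $T$ is periodic, $\lambda(T)<u \le N$, and
\[
s_i=t_i \quad \mbox{for } u-\lambda(T) \le i \le u+m-1, \qquad s_{u+m} \ne t_{u+m}.
\]
We show that $L^{(k)}(\s)>m$ if and only if $\s$ has a certificate, and that the certificate is unique.

Suppose that $(T,u)$ is a certificate and that $f \in \cP_m$ solves~\eqref{eqre}. The sequence with terms $t_{i+m}-f(t_i,\ldots,t_{i+m-1})$ belongs to $V(T)$ and vanishes for $u-\lambda(T) \le i<u$. So it vanishes also for $i=u$. This gives the contradiction $t_{u+m}=s_{u+m}$.

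Conversely, if~\eqref{eqre} has no solution, then there is a vector $(w_1,\ldots,w_N) \in \F_q^N$ with
\begin{equation} \label{eqdu}
\sum_{i=1}^N w_if[i]=0 \quad \mbox{for all } f \in \cP_m, \qquad \sum_{i=1}^N w_is_{i+m} \ne 0.
\end{equation}
Let $u_0$ and $u$ be the first and last indices with $w_i \ne 0$. Then $1 \le u-u_0 \le N-1 \le m$, where the first inequality comes from $f=1$. Taking $f=x_1,\ldots,x_m$, we see that $s_{u_0},\ldots,s_{u+m-1}$ satisfy the recurrence of order $u-u_0$ with coefficients $w_{u_0},\ldots,w_u$. Extend this segment to a two-sided solution $T$. The second relation in~\eqref{eqdu} yields $s_{u+m} \ne t_{u+m}$. For each $a \ge 0$, the term $t_{i+a}$ is a linear form in $t_i,\ldots,t_{i+m-1}$ with coefficients independent of $i$. Thus every $(v_i) \in V(T)$ arises from some $f \in \cP_m$, and so $\sum_i w_iv_i=0$ by~\eqref{eqdu}. As $V(T)$ is invariant under shifts, all its elements satisfy the recurrence. Hence $\lambda(T) \le u-u_0$, and $(T,u)$ is a certificate.

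Next let $(T,u)$ and $(T',u')$ be certificates for $\s$ with $u \le u'$, and put $\lambda=\lambda(T)$ and $\lambda'=\lambda(T')$. The sequences $T$ and $T'$ agree on an interval of length
\[
\min\{\lambda+m,\ \lambda'+m-(u'-u)\} \ge \lambda+\lambda',
\]
because $\lambda' \le N-1 \le m$ and $u'-u+\lambda \le N-1 \le m$. Their difference satisfies a recurrence of order $\lambda+\lambda'$, so $T=T'$. If $u<u'$, then $u'-\lambda' \le u+m \le u'+m-1$, which gives the contradiction $s_{u+m}=t_{u+m}$. Thus $u=u'$.

Finally, each $T$ with $\lambda(T)=\lambda<N$ admits $N-\lambda$ values of $u$, and each pair $(T,u)$ is a certificate for exactly $(q-1)q^{N-\lambda-1}$ sequences. Summing over $T$ gives $Z(N)$.
\end{proof}

For $q=k=2$, Theorem~\ref{thla} proves the other conjecture of Youssef and Gong~\cite{YG} (see \cite[Conjecture~1]{Li}). For the maximum-order complexity of binary sequences, the corresponding range was treated by Liang, Zeng, Xiao, and Sun~\cite{LZXS}.

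\begin{thebibliography}{99}

\bibitem{ASW} E. Abbe, A. Shpilka, and A. Wigderson, Reed--Muller codes for random erasures and errors, \emph{IEEE Trans. Inform. Theory} 61 (2015), 5229--5252.

\bibitem{CG} A. H. Chan and R. A. Games, On the quadratic spans of periodic sequences, in \emph{Advances in Cryptology -- CRYPTO '89}, Lecture Notes in Computer Science 435, Springer, 1990, 82--89.

\bibitem{GH} O. Geil and T. H{\o}holdt, Footprints or generalized Bezout's theorem, \emph{IEEE Trans. Inform. Theory} 46 (2000), 635--641.

\bibitem{Ja} C. J. A. Jansen, \emph{Investigations on Nonlinear Streamcipher Systems: Construction and Evaluation Methods}, Ph.D. thesis, TU Delft, 1989.

\bibitem{Li} C. Li, A survey on complexity measures for pseudo-random sequences, arXiv:2405.08479, 2024.

\bibitem{LZXS} S. Liang, X. Zeng, Z. Xiao, and Z. Sun, Binary sequences with length $n$ and nonlinear complexity not less than $n/2$, arXiv:2108.11859, 2021.

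\bibitem{Lu} K. Luh, Linear independence of random Boolean tensor powers at the dimension threshold, arXiv:2609.23858, 2026.

\bibitem{Ni} H. Niederreiter, The probabilistic theory of linear complexity, in \emph{Advances in Cryptology -- EUROCRYPT '88}, Lecture Notes in Computer Science 330, Springer, 1988, 191--209.

\bibitem{NX} H. Niederreiter and C. Xing, Sequences with high nonlinear complexity, arXiv:1312.1583, 2013.

\bibitem{RKK} P. Rizomiliotis, N. Kolokotronis, and N. Kalouptsidis, On the quadratic span of binary sequences, \emph{IEEE Trans. Inform. Theory} 51 (2005), 1840--1848.

\bibitem{Ru} R. A. Rueppel, Linear complexity and random sequences, in \emph{Advances in Cryptology -- EUROCRYPT '85}, Lecture Notes in Computer Science 219, Springer, 1986, 167--188.

\bibitem{YG} A. M. Youssef and G. Gong, On the quadratic span of binary sequences, Technical Report CORR 2000-20, University of Waterloo, 2000.

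\end{thebibliography}

\end{document}
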